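\documentclass{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[lemma]{Problem}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ima}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\inv}{^{-1}}

\title{Partial Inner Automorphisms of Transformation Monoids\\ via Binary Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Ara\'ujo, Bentz, Kinyon, Konieczny, Malheiro and Mercier, of the partial inner automorphisms of the full transformation monoid on an arbitrary set. The proof reads the four equations of natural conjugacy as one statement about two binary relations. It also shows that, over an infinite set, every partial inner automorphism is a product of two of the defining generators.

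The same method applies to the endomorphism monoid of a finite $G$-set with $G$ finite abelian. There the earlier description needs a correction, which we supply.

\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 20M10, 20M18, 20M20.
\end{abstract}

\section{Introduction}

Elements $a,b$ of a semigroup $S$ are \emph{naturally conjugate}, in the sense of J. Konieczny \cite{Ko18}, if some $g,h\in S^1$ satisfy
\begin{equation}\label{e:conj}
ag=gb,\qquad gbh=a,\qquad hag=b,\qquad bh=ha\,.
\end{equation}
This relation is studied in detail in \cite{Conj}. For fixed $g$ and $h$, the solutions $(a,b)$ form an isomorphism $\phi_{g,h}$ between subsemigroups of $S$. J. Ara\'ujo, W. Bentz, M. Kinyon, J. Konieczny, A. Malheiro and V. Mercier \cite{Inn} introduced the inverse monoid $\Inn(S)$ generated by these maps.

Their principal classification \cite[Thms.~5.7--5.9]{Inn} concerns the monoid $T(X)$ of all transformations of a set $X$. It embeds $\Inn(T(X))$ in a monoid $W(X)$ built from bijections between subsets of $X$ and bijections between partitions of $X$. The embedding is onto when $X$ is infinite, and its image is given by an explicit condition when $X$ is finite. The proof in \cite{Inn} finds the domains of the generators, extracts the two bijections from each generator, follows these data through products by induction, and then constructs explicit words in the generators.

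Our aim is a simpler proof of the whole classification. Regard $g,h\in T(X)$ as subsets of $X\times X$. Then \eqref{e:conj} says precisely that
\[
a\times b\ \text{ maps }\ g\cup h\inv\ \text{ into }\ g\cap h\inv .
\]
Conditions of this form multiply by ordinary composition of relations, and the embedding follows at once. For infinite $X$, one formula then writes every element of $W(X)$ as a product of two generators. For finite $X$, we need only move one spare point from block to block.

The monoid $W(X)$ and the statement of the classification belong to \cite{Inn}. So do the use of constant and two-valued maps to recover the parameters and, in the finite case, the ideas of reducing to idempotents and of using a spare point. Relating two maps when they take related arguments to related values is a familiar device, used for instance by J. C. Reynolds \cite{Re83}. Factoring a relation through its two projections is also standard \cite{FS90}. No result of \cite{Inn} is used in our proofs.

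We fix notation in \S\ref{s:prelim} and set up the relational description in \S\ref{s:rel}. The classification is proved in \S\ref{s:TX}. In \S\ref{s:G}, we show that the analogous result for abelian $G$-sets \cite[Thm.~6.13]{Inn} fails as stated, and we prove a corrected version. Two problems are posed in \S\ref{s:problems}.

\section{Preliminaries}\label{s:prelim}

Maps act on the right and are identified with their graphs. Maps and relations are composed from left to right, and $\beta\inv$ is the converse of a relation $\beta$. Partitions are identified with equivalence relations.

For a semigroup $S$ and $g,h\in S^1$, the map $\phi_{g,h}$ is defined in \cite{Inn} by $a\mapsto hag$ on the set of all $a\in S$ with $gha=a=agh$. We call these maps the \emph{generators}. The following facts are known \cite{Conj,Inn}.

\begin{lemma}\label{l:four}
We have $b=a\phi_{g,h}$ if and only if \eqref{e:conj} holds. The map $\phi_{g,h}$ is an isomorphism between subsemigroups of $S$, with inverse $\phi_{h,g}$.
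\end{lemma}
\begin{proof}
If $gha=a=agh$ and $b=hag$, then $gb=ag$, $bh=ha$ and $gbh=a$. Conversely, \eqref{e:conj} gives $gha=gbh=a$ and $agh=gbh=a$. The system \eqref{e:conj} is unchanged on swapping $a$ with $b$ and $g$ with $h$, so $\phi_{g,h}\inv=\phi_{h,g}$. The domain is closed under products, and for two solutions $(a,b)$, $(a',b')$ we have $haa'g=hagb'=bb'$.
\end{proof}

Thus $\Inn(S)$ is the set of finite products of generators.

From now on $X$ is a nonempty set. (For $X=\varnothing$, both $\Inn(T(X))$ and $W(X)$ are trivial.) We view a relation on $X$ as the edge set of a bipartite graph on a left and a right copy of $X$, and call it \emph{full} if this graph has no isolated vertex. A \emph{block bijection} is a full relation whose connected components are complete bipartite graphs. Equivalently, it is a bijection $P\to P'$ between two partitions of $X$, which matches the left side of each component with its right side. Completing every component of a full relation $\beta$ gives a block bijection $\widehat\beta$.

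Under the product $\widehat{\beta_1\beta_2}$, the block bijections form the dual symmetric inverse monoid \cite{FL98}, in which inverses are converses. For $\beta_i\colon P_i\to P_i'$, this product sends $B\beta_1\inv$ to $B\beta_2$ for each block $B$ of $P_1'\vee P_2$. It is therefore the product used in \cite{Inn}.

By a \emph{pair} we mean $(\alpha,\beta)$, where $\alpha$ is a partial bijection of $X$, $\beta$ is a full relation, and $\alpha\subseteq\beta$. The pairs in which $\beta$ is a block bijection form an inverse monoid $V(X)$ under
\[
(\alpha_1,\beta_1)(\alpha_2,\beta_2)=(\alpha_1\alpha_2,\widehat{\beta_1\beta_2})\,.
\]
For $(\alpha,\beta)\in V(X)$ we always write $\alpha\colon I\to I'$ and $\beta\colon P\to P'$. We call $(P,I)$ its \emph{left type} and $(P',I')$ its \emph{right type}. Finally, $W(X)=V(X)/\theta$, where
\[
(\alpha_1,\beta_1)\mathrel\theta(\alpha_2,\beta_2)\iff \alpha_1=\alpha_2\ \text{ and }\ \bigl(\beta_1=\beta_2\ \text{ or }\ |\alpha_1|\le1\bigr)\,.
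\]

\section{Conjugacy and pairs of relations}\label{s:rel}

For a pair $(\alpha,\beta)$, put
\[
\Phi(\alpha,\beta)=\{(t,u)\in T(X)\times T(X)\,:\,(xt,yu)\in\alpha\ \text{ for all }(x,y)\in\beta\}\,.
\]
Given $(t,u)$ in this set, colour a left vertex $x$ with the edge of $\alpha$ starting at $xt$, and a right vertex $y$ with the edge of $\alpha$ ending at $yu$. Vertices adjacent in $\beta$ get the same colour. So the members of $\Phi(\alpha,\beta)$ correspond exactly to the \emph{colourings} of the components of $\beta$ by edges of $\alpha$: on a component coloured $(i,j)$, the map $t$ has value $i$ and the map $u$ has value $j$.

It follows that $\Phi(\alpha,\beta)=\Phi(\alpha,\widehat\beta)$. Each of $t,u$ determines the colouring, so $\Phi(\alpha,\beta)$ is a partial bijection of $T(X)$. It is a partial automorphism, since $\alpha\subseteq\beta$ makes it closed under coordinatewise products. For $(\alpha,\beta)\in V(X)$, its domain is
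\[
D_{P,I}=\{t\in T(X)\,:\,\ima t\subseteq I,\ P\subseteq\ker t\}\,,
\]
its image is $D_{P',I'}$, and it sends $t$ to the map $y\mapsto(xt)\alpha$, where $x$ is any point with $(x,y)\in\beta$. This is the action described in \cite[Thm.~5.6]{Inn}.

\begin{lemma}\label{l:gen}
For $g,h\in T(X)$, we have $\phi_{g,h}=\Phi(g\cap h\inv,\,g\cup h\inv)$.
\end{lemma}
\begin{proof}
An edge $(i,j)$ lies in $g\cap h\inv$ exactly when $ig=j$ and $jh=i$. Hence $t\times u$ takes all edges $(x,xg)$ into $g\cap h\inv$ if and only if $tg=gu$ and $guh=t$. It takes all edges $(yh,y)$ there if and only if $htg=u$ and $uh=ht$. These are the equations \eqref{e:conj}.
\end{proof}

\begin{lemma}\label{l:mult}
For any two pairs, $\Phi(\alpha_1,\beta_1)\Phi(\alpha_2,\beta_2)=\Phi(\alpha_1\alpha_2,\beta_1\beta_2)$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ is immediate from the definition. Let $(t,v)$ belong to the right side, and let $y\in X$. By fullness there are $x,z$ with $(x,y)\in\beta_1$ and $(y,z)\in\beta_2$. For all such $x,z$ we have $(xt,zv)\in\alpha_1\alpha_2$, that is,
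\[
(xt)\alpha_1=(zv)\alpha_2\inv .
\]
One side does not involve $z$ and the other does not involve $x$, so the common value depends only on $y$. Call it $yu$. Then $(t,u)\in\Phi(\alpha_1,\beta_1)$ and $(u,v)\in\Phi(\alpha_2,\beta_2)$.
\end{proof}

\section{The partial inner automorphisms of $T(X)$}\label{s:TX}

Theorems \ref{t:embed}, \ref{t:infinite} and \ref{t:finite} below make up the classification. We write $c_i$ for the constant map with value $i$.

\begin{theorem}\label{t:embed}
On $V(X)$, the map $\Phi$ is a homomorphism with kernel $\theta$, and its image contains $\Inn(T(X))$. Hence $\Phi(\alpha,\beta)\mapsto[(\alpha,\beta)]_\theta$ embeds $\Inn(T(X))$ in $W(X)$.
\end{theorem}
\begin{proof}
By Lemmas \ref{l:gen} and \ref{l:mult}, only the kernel needs attention. The set $\Phi(\alpha,\beta)$ determines $\alpha$, because it contains $(c_i,c_j)$ exactly when $(i,j)\in\alpha$. If $|\alpha|\le1$, it has no other members, whatever $\beta$ is. If $|\alpha|\ge2$, any two components can be coloured differently, so $\beta$ is recovered as the set of $(x,y)$ with $(xt,yu)\in\alpha$ for all $(t,u)\in\Phi(\alpha,\beta)$.
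\end{proof}

It remains to decide which maps $\Phi(\alpha,\beta)$ lie in $\Inn(T(X))$. Since $\beta$ is full, we can extend $\alpha$ and $\alpha\inv$ to maps $g,h\in T(X)$ with
\begin{equation}\label{e:extend}
\alpha\subseteq g\subseteq\beta\qquad\text{and}\qquad\alpha\subseteq h\inv\subseteq\beta\,.
\end{equation}

\begin{theorem}\label{t:infinite}
If $X$ is infinite, then every $\Phi(\alpha,\beta)$ is a product of two generators. In particular, $\Inn(T(X))\cong W(X)$.
\end{theorem}
\begin{proof}
Take $g,h$ as in \eqref{e:extend}, and let $Z=\beta\times\{0,1\}$. Let $p,q\colon Z\to X$ send $(x,y,k)$ to $x$ and to $y$, respectively. Define $r,s\colon X\to Z$ by
\[
xr=(x,xg,0)\,,\qquad ys=\begin{cases}(yh,y,0)&\text{if }y\in\ima\alpha,\\(yh,y,1)&\text{otherwise.}\end{cases}
\]
Then $p\inv q=\beta$, and $rs\inv=\{(x,y):xr=ys\}=\alpha$. Also $r\subseteq p\inv$ and $s\inv\subseteq q$, because $rp=sq=\id_X$. As $|Z|=|X|$, we may identify $Z$ with $X$. Lemmas \ref{l:gen} and \ref{l:mult} now give
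\[
\phi_{r,p}\,\phi_{q,s}=\Phi(r,p\inv)\,\Phi(s\inv,q)=\Phi(\alpha,\beta)\,.\qedhere
\]
\end{proof}

For a partition $P$ of $X$ and a subset $I\subseteq X$, call $(P,I)$ \emph{inner} if the identity map of $D_{P,I}$, which is $\Phi(\id_I,P)$, lies in $\Inn(T(X))$. For $p\in T(X)$, let $\Fix p$ be its set of fixed points and $\langle p\rangle$ the least equivalence relation containing it.

\begin{lemma}\label{l:inner}
\begin{itemize}
\item[\textup{(1)}] If $(P,I)$ is inner and $p\in T(X)$, then $(P\vee\langle p\rangle,\,I\cap\Fix p)$ is inner.
\item[\textup{(2)}] Let $(\alpha,\beta)\in V(X)$. Then $\Phi(\alpha,\beta)\in\Inn(T(X))$ if and only if its left type is inner, and also if and only if its right type is inner.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), multiply by $\phi_{p,1}$, which is the identity map of $D_{\langle p\rangle,\Fix p}$.

For (2), take $g,h$ as in \eqref{e:extend}. Then $\id_I(g\cap h\inv)=\alpha$ and $P(g\cup h\inv)=\beta$, so
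\[
\Phi(\alpha,\beta)=\Phi(\id_I,P)\,\phi_{g,h}\,,\qquad\text{while}\qquad\Phi(\id_I,P)=\Phi(\alpha,\beta)\,\Phi(\alpha,\beta)\inv .
\]
This proves the first equivalence. Taking inverses gives the second.
\end{proof}

\begin{theorem}\label{t:finite}
Let $X$ be finite and $(\alpha,\beta)\in V(X)$. If $|I|\ge2$, then $\Phi(\alpha,\beta)\in\Inn(T(X))$ if and only if
\begin{itemize}
\item[\textup{(1)}] $I=X$ and $P$ is the partition into singletons, or
\item[\textup{(2)}] some point $z\notin I$ lies in a block of $P$ with at least two points.
\end{itemize}
If $|I|\le1$, then $\Phi(\alpha,\beta)\in\Inn(T(X))$, except when $|X|=1$ and $I=\varnothing$.
\end{theorem}
\begin{proof}
\emph{Sufficiency.} By Lemma \ref{l:inner}(2), we must show that $(P,I)$ is inner. In case (1), $\Phi(\id_I,P)=\phi_{1,1}$. In case (2), let $Y=X\setminus\{z\}$. For a partition $Q$ of $Y$ and $a\in Y$, form $Q_a$ by adding $z$ to the block of $a$. For $J\subseteq Y$, the map $\id_J$ and the evident bijection $Q_a\to Q_b$ form an element of $V(X)$. So, by Lemma \ref{l:inner}(2), whether $(Q_a,J)$ is inner does not depend on $a$. Call $(Q,J)$ \emph{good} if it is.

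Let $e_b$ send $z$ to $b$ and fix $Y$ pointwise. The generator $\phi_{e_b,1}$ shows that $(\id_Y,Y)$ is good. If $(Q,J)$ is good and $a,b\in Y$, apply Lemma \ref{l:inner}(1) to $(Q_a,J)$. The choice $p=e_b$ merges the blocks of $a$ and $b$ in $Q$ and leaves $J$ unchanged. The transposition $p=(a\ z)$ deletes $a$ from $J$ and leaves $Q$ unchanged. Both operations therefore preserve goodness. As $Y$ is finite, every $(Q,J)$ is good, and $(P,I)$ has the form $(Q_a,J)$.

\emph{Necessity.} Let $|I|\ge2$ and $\Phi(\alpha,\beta)=\phi_{g_1,h_1}\cdots\phi_{g_n,h_n}$. By finiteness, a factor with $g_kh_k=1$ is conjugation by a permutation. If all factors are of this kind, then $\id_X\in D_{P,I}$, which gives (1). Otherwise, let $k$ be least with $g_kh_k\ne1$, and put $\pi=g_1\cdots g_{k-1}$. Every $t\in D_{P,I}$ then satisfies $pt=t=tp$, where $p=\pi g_kh_k\pi\inv\ne1$. Choose $z$ with $zp\ne z$. Since $c_zp\ne c_z$, we have $z\notin I$. Since $|I|\ge2$ and no $t\in D_{P,I}$ separates $z$ from $zp$, these points share a block. This gives (2).

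\emph{Small $I$.} If $\alpha=\{(i,j)\}$, then $\Phi(\alpha,\beta)=\{(c_i,c_j)\}=\phi_{c_j,c_i}$. If $\alpha=\varnothing$, then $\Phi(\alpha,\beta)$ is the empty map. For $|X|\ge2$ this is $\phi_{p,1}$ with $p$ fixed-point-free, while for $|X|=1$ the only generator is the identity.
\end{proof}

The classification is now complete, and it did not require a description of the individual generators. That description \cite[Thm.~5.4]{Inn} can also be read off from Lemma \ref{l:gen}. Put $\gamma(g,h)=(g\cap h\inv,\widehat{g\cup h\inv})$, so that $\phi_{g,h}=\Phi(\gamma(g,h))$.

\begin{prop}\label{p:gen}
An element $(\alpha,\beta)\in V(X)$ has the form $\gamma(g,h)$ if and only if each component of $\beta$ either contains exactly one edge of $\alpha$, or contains none and has at least two vertices on each side.
\end{prop}
\begin{proof}
Choosing $g,h$ amounts to choosing one map $f$ on the vertices that sends each side into the other. The components of $g\cup h\inv$ are those of $f$, and the edges of $g\cap h\inv$ are the $2$-cycles of $f$. A component of a map contains at most one cycle, and a vertex that is alone on its side of a component is fixed by $f^2$. This proves necessity.

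Conversely, in each component of $\beta$ let $f$ have as its cycle the edge of $\alpha$, if there is one, and an alternating $4$-cycle otherwise. Send every other vertex to a vertex of that cycle on the opposite side.
\end{proof}

\begin{rem}
The condition says that $I$ and $I'$ are partial sections of $P$ and $P'$ that meet all singleton blocks. If it is imposed on $(P,I)$ alone, then $\Phi(\alpha,\beta)$ is still in $\Inn(T(X))$ by Theorems \ref{t:infinite} and \ref{t:finite}. This gives the generating set stated in \cite[Thm.~5.7]{Inn}. The proposition also shows that two factors are needed in Theorem \ref{t:infinite}, for example for $\Phi(\id_X,X\times X)$.
\end{rem}

\section{The partial inner automorphisms of the endomorphism monoid of a $G$-set}\label{s:G}

Let a group $G$ act on $X$ on the left, and let $S=\End_G(X)$. Let $V_G(X)$ consist of the $(\alpha,\beta)\in V(X)$ with both relations $G$-invariant, and put $\Phi_G(\alpha,\beta)=\Phi(\alpha,\beta)\cap(S\times S)$. Its members correspond to the equivariant colourings.

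Lemma \ref{l:gen} holds for $\Phi_G$ when $g,h\in S$. Lemma \ref{l:mult} holds for invariant pairs, since the map $u$ constructed in its proof is then equivariant. Hence, for arbitrary $G$ and $X$, the map $\Phi_G$ is a homomorphism on $V_G(X)$, and
\begin{equation}\label{e:G}
\Inn(S)=\Phi_G\bigl(\langle\,\gamma(g,h):g,h\in S\,\rangle\bigr)\,.
\end{equation}
This contains \cite[Thm.~6.10]{Inn}, up to the order of composition. To describe $\Inn(S)$ we need the pairs $\gamma(g,h)$ and the kernel of $\Phi_G$. Constant maps need not belong to $S$, and $\alpha$ can no longer be recovered from $\Phi_G(\alpha,\beta)$.

\begin{example}\label{x:counter}
Let $G=\mathbb Z_2$ act regularly on $X=G$, and let $k$ be the nontrivial translation. Then $S=\{1,k\}$ is an abelian group, so $\Inn(S)$ consists of the identity and the empty map. The pairs $(1,1)$ and $(k,k)$ both satisfy the conditions of \cite[Thm.~6.8]{Inn}, with $I=I'=X$ and $P=P'$ the partition into singletons. Both induce the identity, so the correspondence in that theorem is not bijective. Each pair is its own normal form in the sense of \cite[\S6]{Inn}. The monoid said in \cite[Thm.~6.13]{Inn} to be isomorphic to $\Inn(S)$ therefore contains a group of order $2$, whereas $\Inn(S)$ does not.
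\end{example}

Assume from now on that $X$ is finite and $G$ is finite abelian. The stabilizer of a vertex, edge, block or component $C$ is written $G_C$. Call a vertex of a component $C$ a \emph{top} vertex if its stabilizer contains the stabilizer of every vertex of $C$. All top vertices of $C$ have the same stabilizer $G^C\le G_C$. The next result is a two-sided form of the conditions in \cite[Thm.~6.1]{Inn}.

\begin{prop}\label{p:Ggen}
An element $(\alpha,\beta)\in V_G(X)$ has the form $\gamma(g,h)$ with $g,h\in S$ if and only if each component $C$ of $\beta$ satisfies one of the following:
\begin{itemize}
\item[\textup{(a)}] $C$ contains exactly one edge of $\alpha$;
\item[\textup{(b)}] $C$ contains no edge of $\alpha$, it has at least two top vertices on each side, and $G_C/G^C$ is cyclic.
\end{itemize}
\end{prop}
\begin{proof}
Use the map $f$ from Proposition \ref{p:gen}, which is now equivariant. Each component $C$ contains exactly one cycle, and length $2$ gives (a). Suppose the cycle is longer. Stabilizers can only grow along $f$, so its vertices are top vertices. The group $G_C$ commutes with $f$, so it acts on the cycle by rotations, with kernel $G^C$. This gives (b).

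Conversely, it suffices to define $f$, commuting with $G_C$, on one component $C$ from each orbit. We first choose its cycle. In case (a), take the edge of $\alpha$, whose ends are fixed by $G_C$ and hence are top vertices. In case (b) with $G_C=G^C$, take an alternating $4$-cycle of top vertices. Otherwise take $x\mapsto y\mapsto lx\mapsto ly\mapsto\cdots$, where $x,y$ are top vertices on opposite sides and $l$ generates $G_C$ modulo $G^C$. Since the cycle consists of top vertices, each remaining $G_C$-orbit of vertices maps equivariantly into the cycle, on the opposite side.
\end{proof}

For $v=(\alpha,\beta)\in V_G(X)$ and a component $C$, let $A_C=\{e\in\alpha:G_C\le G_e\}$. As $G$ is abelian, this set is $G$-invariant and depends only on the orbit of $C$. An equivariant colouring is a free choice of a colour in $A_C$ for one component $C$ from each orbit. So $\Phi_G(v)$ is empty exactly when some $A_C$ is empty, and we then call $v$ \emph{null}.

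If $v$ is not null, form $\bar v\in V_G(X)$ by deleting from $\alpha$ the edges that lie in no $A_C$, and merging the components that have the same colour in every equivariant colouring. Explicitly, as in \cite[Lem.~6.2]{Inn}, we merge $C$ and $C'$ when $C'=kC$ for some $k$ fixing $A_C$ pointwise, or when $|A_C|=|A_{C'}|=1$. (In the latter case the sole colour of $C$ is fixed by $G$, so it is also the sole colour of $C'$.) By construction $\Phi_G(\bar v)=\Phi_G(v)$, and the left type of $\bar v$ is
\begin{equation}\label{e:type}
\Bigl(\,\bigcap\ker t,\ \bigcup\ima t\,\Bigr)\,,\qquad t\in\dom\Phi_G(v)\,.
\end{equation}
The right type is obtained in the same way from the image of $\Phi_G(v)$.

Let $(\sigma,\tau)\in V_G(X)$ have left and right type $(P,I)$. Call it a \emph{local translation} of $(P,I)$ if for every $B\in P$ there is $k\in G$ such that $B\tau=kB$ and $i\sigma=ki$ for all $i\in I$ with $G_B\le G_i$. Write $v_1\mathrel{\theta_G}v_2$ if both are null, or if neither is null and $\bar v_2=w\bar v_1$ for a local translation $w$ of the left type of $\bar v_1$.

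\begin{theorem}\label{t:G}
The kernel of $\Phi_G$ is $\theta_G$. Hence $\Inn(\End_G(X))$ is isomorphic to the submonoid of $V_G(X)/\theta_G$ generated by the classes of the pairs in Proposition \textup{\ref{p:Ggen}}.
\end{theorem}
\begin{proof}
We may assume that $v_1,v_2$ are not null and that $v_i=\bar v_i$. Let $(P,I)$ be the left type of $v_1$, and view $D=\dom\Phi_G(v_1)$ as the set of $G$-maps $P\to I$. If $\Phi_G(v_1)=\Phi_G(v_2)$, then $v_1$ and $v_2$ have the same types by \eqref{e:type}. So $v_2=wv_1$, where $w=v_2v_1\inv$ has both types equal to $(P,I)$.

For any $w=(\sigma,\tau)$ with these types, $\Phi_G(wv_1)=\Phi_G(v_1)$ holds exactly when $\Phi_G(w)$ is the identity on $D$, that is,
\begin{equation}\label{e:central}
(Bt)\sigma=(B\tau)t\qquad\text{for all }B\in P,\ t\in D\,.
\end{equation}
A local translation satisfies \eqref{e:central}, because $G_B\le G_{Bt}$.

Conversely, assume \eqref{e:central} and fix $B$. Since $G_{B\tau}=G_B$, the values $Bt$ and $(B\tau)t$ range over the same set $\{i\in I:G_B\le G_i\}$. If $B$ and $B\tau$ lay in different orbits, these values could be chosen independently, and \eqref{e:central} would force that set to be a singleton. Then no $t\in D$ would separate $B$ from $B\tau$, contrary to \eqref{e:type}. Hence $B\tau=kB$ for some $k\in G$. If $G_B\le G_i$, choose $t\in D$ with $Bt=i$. Then \eqref{e:central} gives $i\sigma=ki$, so $w$ is a local translation.

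The last assertion follows from \eqref{e:G}.
\end{proof}

\section{Problems}\label{s:problems}

Our argument for finite $X$ uses more factors as $X$ grows, in contrast with Theorem \ref{t:infinite}.

\begin{que}
For $|X|=n$, find the least $m$ such that every element of $\Inn(T(X))$ is a product of at most $m$ generators.
\end{que}

Formula \eqref{e:G} does not require $G$ to be abelian. It reduces the nonabelian case, which is posed as a problem in \cite{Inn}, to the following.

\begin{que}
For a nonabelian group $G$, determine the kernel of $\Phi_G$ and the pairs $\gamma(g,h)$ with $g,h\in\End_G(X)$.
\end{que}

\end{document}
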